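# Regularity and singularities of maps minimizing the upper gradient energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo asked whether the interior Hölder regularity of harmonic maps into CAT(0) spaces extends to minimizers of the upper gradient energy. We prove that it does on every non-collapsed RCD(K,N) space, for all 1<p<∞, and for a class of targets containing all CAT(0) spaces and all Banach spaces. On doubling spaces with a Poincaré inequality, the setting of the question, the answer is negative, even for Ahlfors regular sources and the target ℝ². In that generality, minimizers with CAT(0) targets are still continuous off a set of capacity zero.

## 1. Introduction

Let 1<p<∞, let (X,d,μ) be a complete metric measure space, and let Y be a complete metric space. We write $N^{1,p}$ for the Newtonian Sobolev space and $g_u$ for the minimal p-weak upper gradient [HKST]. For a map from a Riemannian manifold to $\mathbb R^m$, $g_u$ is the operator norm of $du$.

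Let Ω⊂X be open. A map $u\in N^{1,p}_{loc}(\Omega;Y)$ is a *Λ-quasiminimizer* if
$$\int_U g_u^p\,d\mu\le \Lambda\int_U g_v^p\,d\mu$$
for every open U⋐Ω and every $v\in N^{1,p}_{loc}(\Omega;Y)$ that equals u outside a compact subset of U. It is a *minimizer* if Λ=1. Solutions of the Dirichlet problem are minimizers.

### Previous results

For the Korevaar–Schoen energy with p=2 and CAT(0) targets, Guo [G, Theorem 1.6] proved Hölder continuity on a large class of singular sources, following Jost [J] and Lin [L]. Lipschitz continuity is known on manifolds [KS], on Alexandrov spaces [ZZ] and on RCD(K,N) spaces [Gi, MS]. Recent extensions treat CAT(κ) targets [Ge] and maps with a controlled energy defect [HW]. These results use the quadratic structure of that energy.

For the upper gradient energy, Guo [G, Theorem 1.1 and Corollary 1.4] solved the Dirichlet problem on compact doubling spaces with a Poincaré inequality. He posed the interior Hölder continuity of the solutions as an open problem [G, §1.2]. Guo, Huang, Wang and Xu [GHWX] extended the existence theory and asked the question again.

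To my knowledge, Hölder continuity was known in three cases:

* the target is ℝ [KiS];
* the source is Euclidean and p equals its dimension ([LW] in the plane, [GX] in all dimensions);
* p exceeds the dimension, by Morrey's embedding.

These results hold for all quasiminimizers, so they do not depend on the choice of energy. When p is less than the dimension, vector-valued quasiminimizers can be discontinuous, so comparability with the Korevaar–Schoen energy does not help. I know of no earlier answer even for X=ℝ³ and p=2.

### New results

A *conical bicombing* on Y is a choice of constant-speed geodesics $c_{ab}:[0,1]\to Y$ from a to b such that
$$d(c_{ab}(t),c_{a'b'}(t))\le(1-t)d(a,a')+t\,d(b,b').$$
CAT(0) spaces, Busemann convex spaces, injective spaces and closed convex subsets of Banach spaces all have one. An RCD(K,N) space is *non-collapsed* if its measure is $\mathcal H^N$; then N is an integer. Alexandrov spaces and non-collapsed Ricci limits are examples.

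**Theorem A.** *For N∈ℕ and 1<p<∞ there are α∈(0,1) and Λ>1, depending only on N and p, with the following property. Let X be a non-collapsed RCD(K,N) space, let Y be complete with a conical bicombing, and let u:Ω→Y be a Λ-quasiminimizer. Then u has a locally α-Hölder representative.*

*More precisely, suppose $B(x_0,2R)\Subset\Omega$, $KR^2\ge-1$ and $\mathcal H^N(B(x_0,R))\ge vR^N$. Then, for $x,x'\in B(x_0,R)$,*
$$d(u(x),u(x'))\le C(N,p,v)\Big(\frac{d(x,x')}{R}\Big)^{\alpha}\Big(R^{p-N}\int_{B(x_0,2R)}g_u^p\,d\mathcal H^N\Big)^{1/p}.$$

Since Λ>1, freezing coefficients shows that minimizers are also locally Hölder for continuous Riemannian metrics, and after multiplying the measure by a positive continuous weight.

**Theorem B.** *Let Q≥4 be an integer and 1<p<Q. There is a compact, geodesic, Ahlfors Q-regular space X supporting a 1-Poincaré inequality, with the following properties.*

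1. *X is homeomorphic to a closed Q-ball. Outside a closed null set, it is a smooth Riemannian manifold with boundary, carrying its volume measure.*
2. *There are a domain Ω⊂X and a Lipschitz map φ:X→ℝ² such that $\int_X g_v^p$ has exactly one minimizer u among the maps $v\in N^{1,p}(X;\mathbb R^2)$ equal to φ outside Ω.*
3. *There is a point o∈Ω such that the essential range of u on every ball centred at o is the closed unit disc. In particular, u has no continuous representative.*

The case p=2 answers Guo's problem in the negative. By [KiS], the dimension of the target cannot be lowered.

**Theorem C.** *Let X be complete and doubling and support a p-Poincaré inequality. Let Y be CAT(0) and let u:Ω→Y be a minimizer. Then u is locally essentially bounded, and there is a set E of p-capacity zero such that $u|_{\Omega\setminus E}$ is continuous.*

I do not settle Hölder continuity on collapsed RCD spaces, or the question of Lipschitz continuity raised in [GHWX].

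Theorem A rests on comparison with a homogeneous extension, an idea going back to Morrey and Almgren. On a cone this comparison improves the scale-invariant rate of energy decay. We transfer the competitor from a limit cone back to X using the heat flow, which does not increase its energy in the limit. We then count non-conical scales, as in Cheeger and Naber's quantitative stratification. Theorem B is proved by an explicit calibration.

## 2. Smoothing by the heat flow

In this section X is RCD(−κ,N) with 0≤κ≤1, V is a Banach space, and C depends only on N and p. For a locally Lipschitz map f put
$$|Df|(x)=\inf_{\rho>0}\operatorname{Lip}(f|_{B(x,\rho)}).$$
This is an upper gradient. Since X is geodesic, every continuous upper gradient of f dominates |Df|. We use the following standard facts.

**(F1)** X is proper and satisfies the Bishop–Gromov inequality and a local 1-Poincaré inequality [R]. Consequently [HKST, Chapters 8–9], V-valued Sobolev maps satisfy
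$$\int_{B(x,r)}|f-f_{B(x,r)}|^p\le Cr^p\int_{B(x,2r)}g_f^p\qquad(r\le4).\tag{1}$$
Also, each $f\in N^{1,p}(X;V)$ satisfies $|f(x)-f(y)|\le d(x,y)(k(x)+k(y))$ almost everywhere, with $\|k\|_p\le C(\|f\|_p+\|g_f\|_p)$. Here k is |f| plus a multiple of a local maximal function of $g_f$. Lipschitz functions are dense in $N^{1,p}(X)$, and their minimal weak upper gradients do not depend on p [Ch].

**(F2)** The heat semigroup $P_t$ has a symmetric kernel of total mass one. For t≤1 it satisfies $p_t(x,y)\le C\mu(B(y,\sqrt t))^{-1}e^{-d(x,y)^2/(Ct)}$ [JLZ]. Hence
$$\int d(x,y)p_t(x,y)\,d\mu(y)\le C\sqrt t.\tag{2}$$

**(F3)** For bounded real f and t≤1, $\operatorname{Lip}(P_tf)\le Ct^{-1/2}\|f\|_\infty$ [AGS]. For real Lipschitz f with compact support, $g_{P_tf}\le e^{\kappa t}P_tg_f$ almost everywhere [S]. If h is Lipschitz, H is continuous and $g_h\le H$ almost everywhere, then |Dh|≤H. This last statement is the local form of the Sobolev-to-Lipschitz property [AGS].

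We apply $P_t$ to V-valued maps by Bochner integration. If f takes values in a closed convex set, so does $P_tf$.

**Lemma 1.** *Let 0<t≤1. If f:X→V is bounded and Lipschitz, or is a compactly supported map in $N^{1,p}$, then*
$$|DP_tf|\le e^{\kappa t}P_tg_f.$$
*In the second case also $\|P_tf-f\|_p\le C\sqrt t\,(\|f\|_p+\|g_f\|_p)$.*

*Proof.* For real Lipschitz f with compact support, (F3) shows that the continuous function $e^{\kappa t}P_tg_f$ is an upper gradient of $P_tf$. This inequality along curves extends to bounded Lipschitz functions, using cutoffs whose Lipschitz constants tend to zero. It extends to compactly supported Sobolev functions by density, since by (F2) the operator $P_t$ turns $L^p$ convergence with supports in a fixed ball into uniform convergence. For V-valued maps, compose with linear functionals of norm one.

The last assertion follows from the pointwise inequality in (F1), from (2), and from Schur's test for the symmetric kernel $d(x,y)p_t(x,y)$. ∎

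**Lemma 2.** *Let F:X→V be bounded and strongly measurable, and let 0<δ≤1 and $0\le L_0\le L$. Suppose that $|F(x)-F(x')|\le L\,d(x,x')+\delta$ on X, and that the same holds with $L_0$ in place of L on B(z,3ρ). Then*
$$\sup_X|P_\delta F-F|\le C(1+L)\sqrt\delta,\qquad |DP_\delta F|(z)\le L_0+C(1+L+L/\rho)\sqrt\delta.$$

*Proof.* The first bound follows from (2). For the second, let f be the composition of F with a linear functional of norm one. Put
$$f_1(x)=\inf_{x'\in X}\big(f(x')+Ld(x,x')\big),\qquad f_0(x)=\inf_{x'\in B(z,3\rho)}\big(f(x')+L_0d(x,x')\big).$$
Then $f-\delta\le f_1\le f$ on X, and $f-\delta\le f_0\le f$ on B(z,3ρ). So the function
$$f_2=\max\{f_1-\delta,\min\{f_0,f_1+\delta\}\}$$
is L-Lipschitz, satisfies $|f_2-f|\le2\delta$, and equals $f_0$ on B(z,3ρ).

By (F3), $\operatorname{Lip}P_\delta(f-f_2)\le C\sqrt\delta$. By Lemma 1 and (2),
$$|DP_\delta f_2|\le e^{\delta}(L_0+CL\sqrt\delta/\rho)\quad\text{on }B(z,2\rho).$$
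This bounds the Lipschitz constant of $P_\delta f$ on B(z,ρ), independently of the functional. ∎

## 3. Proof of Theorem A

### 3.1. Reductions

A complete space with a conical bicombing has a barycenter map that is 1-Lipschitz for the Wasserstein distance $W_1$ and sends $\delta_y$ to y. See [B, Theorem 2.6], which builds on work of Es-Sahib–Heinich, Navas and Descombes.

The finitely supported probability measures on Y, with the distance $W_1$, form a convex subset of the Lipschitz-free Banach space of Y. Thus Y is a 1-Lipschitz retract of the closure of this set. Composing competitors with the retraction shows that u remains a Λ-quasiminimizer in the larger target. We may therefore assume that **Y is a closed convex subset of a Banach space**.

We need two results of De Philippis and Gigli.

**(F4)** [DG2] In a non-collapsed RCD(K,N) space, the volume of a ball is at most that of the model ball. A sequence of pointed non-collapsed RCD(K,N) spaces whose unit balls have volume bounded below subconverges, in the pointed measured Gromov–Hausdorff sense, to a non-collapsed RCD(K,N) space.

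**(F5)** [DG1] Let N≥2. Suppose a non-collapsed RCD(0,N) space satisfies $\mu(B(o,16))=4^N\mu(B(o,4))$. Then $\bar B(o,8)$ is isomorphic to the closed ball of radius 8 about the vertex of a cone. The base (Z,ν) of the cone is an RCD(0,N−1) space of diameter at most π. The cone has measure $r^{N-1}dr\,d\nu$ and distance
$$d\big((r,\zeta),(r',\zeta')\big)^2=(r-r')^2+4rr'\sin^2\big(d_Z(\zeta,\zeta')/2\big).\tag{3}$$

Until §3.4 we assume p≤N, so that N≥2.

### 3.2. A competitor on a cone

Let $B_r$ denote the ball about the vertex of a cone as in (F5). Given ε∈(0,1), put $\lambda(t)=(2t^\varepsilon-1)_+$ on [0,1]. This function is Lipschitz, vanishes near 0, and satisfies λ(1)=1 and $\lambda(t)\le t^\varepsilon$.

For 0<R<1, $\zeta_0\in Z$ and a vector-valued map f on $\bar B_2$, define
$$Tf(r,\zeta)=\begin{cases}(1-\lambda(r/R))f(R,\zeta_0)+\lambda(r/R)f(R,\zeta),&r\le R,\\ f(r,\zeta),&r>R.\end{cases}$$
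If f is Lipschitz, so is Tf.

**Lemma 3.** *There are ε,σ∈(0,1), depending only on N and p, with the following property. Let f be a Banach-valued Lipschitz map on $\bar B_2$ with |Df|≤H, where H is continuous. For each R∈(0,1) one can choose $\zeta_0$ so that*
$$\int_{B_R}|DTf|^p\le\frac{R^N}{N-p+2\sigma}\int_ZH(R,\zeta)^p\,d\nu.$$

*Proof.* Write h=H(R,·). The map f(R,·) on Z satisfies |Df(R,·)|≤Rh. Apply (1) to Z, which is a ball of radius 4. Averaging over $\zeta_0$ gives a point for which the function $a=|f(R,\cdot)-f(R,\zeta_0)|/R$ satisfies $\|a\|_p\le C\|h\|_p$.

For r,r′≤R we have
$$|Tf(r,\zeta)-Tf(r',\zeta')|\le R\,a(\zeta)|\lambda(r/R)-\lambda(r'/R)|+\lambda(r'/R)|f(R,\zeta)-f(R,\zeta')|.$$
By (3) and the Cauchy–Schwarz inequality, for 0<r<R,
$$|DTf|(r,\zeta)\le(r/R)^{\varepsilon-1}\big(h(\zeta)^2+4\varepsilon^2a(\zeta)^2\big)^{1/2}.$$

Let q=min(p,2)>1. Use $(A^2+B^2)^{1/2}\le(A^q+B^q)^{1/q}$ and Minkowski's inequality in $L^{p/q}(Z)$, and integrate in r. This gives
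$$\int_{B_R}|DTf|^p\le R^N\,\frac{(1+(2C\varepsilon)^q)^{p/q}}{N-p+p\varepsilon}\,\|h\|_p^p.$$
Since q>1, the fraction is at most 1/(N−p+pε/2) for small ε. Fix such an ε<1/p and put σ=pε/4. ∎

### 3.3. Decay at almost conical scales

Put γ=N−p+σ and Λ=(γ+σ)/γ. Fix θ∈(0,1/4) with $(4\theta)^\gamma<\theta^{\gamma-\sigma/2}$. Define
$$\Theta(x,r)=r^{p-N}\int_{B(x,r)}g_u^p,\qquad \mathcal V(x,r)=r^{-N}\mathcal H^N(B(x,r)).$$

**Proposition 4.** *For each v>0 there is δ=δ(N,p,v)∈(0,1) with the following property. Suppose X is a non-collapsed RCD($-\delta r^{-2}$,N) space and*
$$\mathcal V(x,r)\ge v,\qquad \mathcal V(x,4r)\ge(1-\delta)\mathcal V(x,r).$$
*If u is a Λ-quasiminimizer in a neighbourhood of $\bar B(x,r)$, then $\Theta(x,\theta r)\le\theta^{\sigma/2}\Theta(x,r)$.*

*Proof.* Suppose not. Then there are counterexamples $(X_i,x_i,u_i)$ with $\delta_i\to0$, whose targets $Y_i$ are closed convex subsets of Banach spaces $V_i$. Write $B^i_s=B(x_i,s)$ and $E_i(s)=\int_{B^i_s}g_{u_i}^p$. After rescaling the sources and targets, r=4 and
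$$E_i(4)=1,\qquad E_i(4\theta)>\theta^{\gamma-\sigma/2}.\tag{4}$$

By (F4) and (F5), a subsequence of $(X_i,x_i)$ converges to a space $(X_\infty,o)$ whose ball $\bar B_8$ is conical. We realize the convergence in a common proper metric space. Below, C depends only on N and p.

**Step 1: the limiting energy.** Translate $Y_i$ so that the mean of $u_i$ on $B_2^i$ is 0. Then $0\in Y_i$. Define
$$\tilde u_i=\min\{1,(2-d(x_i,\cdot))_+\}\,u_i,\qquad h_i=g_{\tilde u_i}.$$
The map $\tilde u_i:X_i\to Y_i$ has compact support and equals $u_i$ on $B^i_1$. By (1), $\|\tilde u_i\|_p+\|h_i\|_p\le C$.

After passing to a subsequence, the push-forwards of $h_i^p\mathcal H^N$ under $d(x_i,\cdot)$ converge weakly to a measure m on [0,2] of mass at most C. Put e(R)=m([0,R]). For R<R′<1,
$$\limsup_iE_i(R)\le e(R)\le\liminf_iE_i(R')\le1.\tag{5}$$

We will prove that
$$\gamma\int_a^b e(R)\,\frac{dR}{R}\le m([a,b])\qquad(0<a<b<1).\tag{6}$$
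This says that $de\ge\gamma e\,dR/R$ as measures, so $R^{-\gamma}e(R)$ is nondecreasing on (0,1). Hence $e(4\theta)\le(4\theta)^\gamma$, which contradicts (4) and (5).

**Step 2: a Lipschitz map on the cone.** Fix a and b, and let 0<ℓ<(1−b)/2. Put
$$t=\ell^4,\qquad U_i=P_t\tilde u_i,\qquad H_i=e^{\delta_it}P_th_i.$$
By Lemma 1,
$$|DU_i|\le H_i,\qquad\|U_i-\tilde u_i\|_p\le C\ell^2.\tag{7}$$
For this fixed t, (F2), (F3) and the volume lower bound show that $U_i$ and $H_i$ are bounded and Lipschitz, uniformly in i. Along a further subsequence, $H_i$ converges locally uniformly to a continuous function H on $X_\infty$.

For a Borel set A, Jensen's inequality and symmetry of the kernel give
$$\int_AH_i^p\le e^{p\delta_i}\int h_i^p\,P_t1_A.$$
We have $P_t1_A\le1$ everywhere. By (2), $P_t1_A\le C\ell$ at distance at least ℓ from A. Taking A to be an annulus and letting i→∞ gives
$$\int_{\{r_1\le r\le r_2\}}H^p\le m([r_1-\ell,r_2+\ell])+C\ell\qquad(0<r_1<r_2<1).\tag{8}$$

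Let 𝕍 be the Banach space of bounded sequences $(v_i)$, with $v_i\in V_i$, modulo null sequences. Its norm is $|[v_i]|=\limsup_i|v_i|$. Define $f:\bar B_2\to\mathbb V$ by
$$f(z)=[U_i(z_i)],\qquad\text{where }X_i\ni z_i\to z.$$
This map is well defined and Lipschitz. Integrating $|DU_i|\le H_i$ along geodesics of $X_i$ and passing to the limit gives |Df|≤H.

**Step 3: transferring the competitor.** Fix R∈[a,b], and let F=Tf be given by Lemma 3. Choose maps $\psi_i:\bar B_2\to X_i$, and Borel maps $\pi_i:B_2^i\to\bar B_2$ with finite range, which move points by o(1) uniformly. Define $F_i:X_i\to Y_i$ by
$$F_i=T(U_i\circ\psi_i)\circ\pi_i\ \text{ on }B_R^i,\qquad F_i=U_i\ \text{ elsewhere}.$$
The $U_i$ are uniformly bounded and uniformly Lipschitz. The function λ is continuous, vanishes near 0, and has λ(1)=1. Therefore $[F_i(z_i)]=F(z)$ whenever $z_i\to z\in\bar B_2$.

It follows that, uniformly for $x,x'\in B_2^i$,
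$$|F_i(x)-F_i(x')|\le|F(\pi_ix)-F(\pi_ix')|+o(1).\tag{9}$$
Indeed, pairs violating (9) by a fixed amount would subconverge to a pair (z,z′). Completing the subsequences to full convergent sequences would contradict $|F(z)-F(z')|=\limsup_i|F_i(z_i)-F_i(z'_i)|$.

By (9), there are L≥Lip F and positive numbers $s_i\to0$ with the following two properties.

* On all of $X_i$, $|F_i(x)-F_i(x')|\le L\,d(x,x')+s_i$. For pairs not contained in $B_2^i$, either both points lie outside $B_1^i$, where $F_i=U_i$, or their distance is at least 1 and the uniform bound on $F_i$ applies.
* If $z_i\to z\in\bar B_1$ and ρ<1/5, then for large i the same inequality holds on $B(z_i,3\rho)$ with $\operatorname{Lip}(F|_{B(z,5\rho)})$ in place of L.

Put $W_i=P_{s_i}F_i$, a map into $Y_i$. Lemma 2 shows that $\sup|W_i-F_i|\to0$ and that the $|DW_i|$ are uniformly bounded. Letting i→∞ and then ρ→0 in that lemma gives
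$$\limsup_i|DW_i|(z_i)\le|DF|(z)\qquad\text{whenever }z_i\to z\in\bar B_1.$$

Apply the reverse Fatou lemma for weakly convergent measures. Spheres about the vertex have measure zero. With $A_i=B^i_{R+\ell}\setminus B^i_R$, we obtain
$$\limsup_i\int_{B_R^i}|DW_i|^p\le\int_{B_R}|DF|^p,\qquad\limsup_i\int_{A_i}|DW_i|^p\le\int_{\{R\le r\le R+\ell\}}H^p.\tag{10}$$

**Step 4: comparison.** Let $\chi_i$ be a (2/ℓ)-Lipschitz function with values in [0,1], equal to 1 on $B_R^i$ and to 0 outside $B^i_{R+\ell/2}$. Since $Y_i$ is convex, $\chi_iW_i+(1-\chi_i)u_i$ is a competitor. Hence
$$E_i(R+\ell)\le\Lambda\int_{B_R^i}|DW_i|^p+C\int_{A_i}\big(|DW_i|^p+h_i^p+\ell^{-p}|W_i-u_i|^p\big).$$
On $A_i$ we have $F_i=U_i$, so (7) gives $\|W_i-u_i\|_{L^p(A_i)}\le C\ell^2+o(1)$. Using (5), (8), (10) and Lemma 3, we find
$$e(R)\le\frac{R^N}{\gamma}\int_ZH(R,\zeta)^p\,d\nu+C\,m([R-\ell,R+2\ell])+C\ell.$$

The function H does not depend on R. Multiply by γ/R and integrate over [a,b]. By (8) and Fubini's theorem,
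$$\gamma\int_a^be(R)\,\frac{dR}{R}\le m([a-\ell,b+\ell])+\frac{C\ell}{a}.$$
Letting ℓ→0 proves (6). ∎

### 3.4. Conclusion

Rescale so that the radius R in Theorem A is 1. Then X is RCD(−1,N). Fix $x\in B(x_0,1)$. Let w(r) be the volume of B(x,r) divided by the volume of the model ball. This function is nonincreasing and, by (F4), lies between c(N,v)>0 and 1 on (0,4]. In particular, $\mathcal V(x,r)\ge v'(N,v)>0$ for r≤4.

Suppose first that p≤N, and let δ=δ(N,p,v′). The intervals $[\theta^j,4\theta^j]$, j≥0, are disjoint, and
$$\mathcal V(x,4r)/\mathcal V(x,r)\ge w(4r)/w(r).$$
Hence the hypotheses of Proposition 4 hold at $r=\theta^j$ for all but at most C(N,p,v) indices j. At the exceptional indices we use $\Theta(x,\theta r)\le\theta^{p-N}\Theta(x,r)$. With α=σ/(2p), iteration gives
$$\Theta(x,r)\le C(N,p,v)\,r^{p\alpha}\,\Theta(x,1)\qquad(0<r\le1).$$
If p>N, this inequality is immediate with α=1−N/p.

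By (1), the mean oscillation of u on B(x,r) is therefore at most $Cr^\alpha\|g_u\|_{L^p(B(x_0,2))}$ for r≤1/2. The usual telescoping sum gives the stated estimate for Lebesgue points at distance at most 1/4. Extending u continuously and chaining along geodesics through $x_0$ gives it on all of $B(x_0,1)$. ∎

## 4. Proof of Theorem B

The space will be a twisted cone over a sphere in which one circle has been snowflaked. The minimizer will be constant along rays. Notation in this section is independent of §3, and constants may depend on p and Q.

Let D⊂ℝ² be the open unit disc, with coordinate y. Put
$$s=1-|y|^2,\qquad\gamma=Q-p>0,\qquad\beta=(p+Q-5)/2>0.$$

### 4.1. A matrix field on the disc

**Lemma 5.** *There are a smooth field S of positive definite symmetric matrices and a smooth vector field k on D such that*
$$\operatorname{div}S+Sk=0,\qquad|k|\le Cs^{-1/2},\qquad C^{-1}s^\beta\le\operatorname{tr}S\le Cs^\beta.$$

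*Proof.* It suffices to construct S on {1/4<|y|<1}. We can then interpolate with the identity matrix inside {|y|<1/2} and set $k=-S^{-1}\operatorname{div}S$.

Use polar coordinates (ρ,θ), with orthonormal frame $e_\rho,e_\theta$. For functions b, W, σ of ρ, consider
$$S=b\,e_\rho\otimes e_\rho+W(e_\theta+\sigma e_\rho)\otimes(e_\theta+\sigma e_\rho).$$
The components of the divergence are
$$(\operatorname{div}S)_\rho=S_{\rho\rho}'+(S_{\rho\rho}-S_{\theta\theta})/\rho,\qquad(\operatorname{div}S)_\theta=S_{\rho\theta}'+2S_{\rho\theta}/\rho.$$
With $q=(1+\sigma^2)/\rho^2$, it follows that
$$\rho\big[(\operatorname{div}S)_\rho-\sigma(\operatorname{div}S)_\theta\big]=(\rho b)'+W(\rho\sigma\sigma'-1-\sigma^2)=(\rho b)'+\tfrac12\rho^3Wq'.\tag{11}$$

Put $x=\rho^{-2}-1=s/\rho^2$, ω=24+6(β+1), and ξ(x)=ω log x. Choose
$$\sigma=\sqrt{s(2+\sin\xi(x))},\qquad W=2\rho^{-3}x^\beta(2-\cos\xi(x)).$$
Then q=1+x(3+sin ξ(x)). So (11) vanishes if we define b by
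$$\rho b=-\int_0^xt^\beta\big(2-\cos\xi(t)\big)\big(3+\sin\xi(t)+\omega\cos\xi(t)\big)\,dt.$$

We check that b>0. Including the minus sign, the integrand is $t^\beta$ times
$$\frac\omega2-(2-\cos\xi)(3+\sin\xi)-2\omega\cos\xi+\frac\omega2\cos2\xi.$$
Here (2−cos ξ)(3+sin ξ)≤12. Also, for a>0,
$$\Big|\int_0^xt^\beta\cos(a\log t)\,dt\Big|\le \frac{x^{\beta+1}}{a}.$$
Hence
$$Cx^{\beta+1}\ge\rho b\ge\Big(\frac{\omega/2-12}{\beta+1}-2-\frac14\Big)x^{\beta+1}=\frac34x^{\beta+1}.$$
Thus S is positive definite and $\operatorname{tr}S\approx s^\beta$.

Since (11) vanishes, div S is parallel to $Se_\theta=W(e_\theta+\sigma e_\rho)$. Therefore div S+Sk=0 with
$$k=-W^{-1}\big((W\sigma)'+2W\sigma/\rho\big)e_\theta=O(s^{-1/2}).\qquad∎$$

### 4.2. The space

Put ϑ=k/γ and $w=s^{-\beta}\operatorname{tr}S$, so that w≈1. On $M=(0,2]\times D\times S^{Q-3}$, with coordinates (r,y,ζ) and τ=log r, define the Riemannian metric
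$$\mathbf g=r^2\Big(\frac{|dy|^2}{s}+s\,|d\zeta|^2+w^2(d\tau-\vartheta\cdot dy)^2\Big).\tag{12}$$
Let X be the metric completion of M. Give it the Riemannian volume
$$d\mu=r^Q\,w\,s^{(Q-5)/2}\,d\tau\,dy\,d\zeta,\qquad\mu(X\setminus M)=0.\tag{13}$$

**Lemma 6.** *X is compact, geodesic, Ahlfors Q-regular and homeomorphic to a closed Q-ball. It supports a 1-Poincaré inequality.*

*Proof.* **The cross-section.** Let n=Q−1≥3. Write points of $S^n$ as $(a,b)\in\mathbb R^2\times\mathbb R^{n-1}$. Put ϱ=|b|, and let Z be the circle {ϱ=0}. The coordinates y=a/(1+ϱ) and ζ=b/ϱ identify $S^n\setminus Z$ with $D\times S^{n-2}$. In these coordinates, ϱ=s/(1+|y|²) and
$$\mathbf g_{\rm round}=4(1+|y|^2)^{-2}|dy|^2+\varrho^2|d\zeta|^2.$$

Let $\mathbf g_\Sigma=\varrho^{-1}\mathbf g_{\rm round}$. Denote its completion by Σ and its volume by $d\nu=\varrho^{-n/2}d\mathrm{vol}$. Since w≈1 and $|\vartheta|\le Cs^{-1/2}$,
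$$\mathbf g\approx dr^2+r^2\mathbf g_\Sigma.\tag{14}$$
The space Σ is a conformal deformation of the kind studied by David and Semmes [DS]. We check the properties we need directly.

Put $\Phi_x(t)=t(\varrho(x)+t)^{-1/2}$, and write |x−x′| for the round distance. For round balls B(x,t) with t≤π,
$$\nu(B(x,t))\approx\Phi_x(t)^n,\qquad d_\Sigma(x,x')\approx\Phi_x(|x-x'|).\tag{15}$$
The volume estimate holds because n/2 is less than the codimension n−1 of Z.

For the distance estimate let t=|x−x′|. The lower bound holds because ϱ≤ϱ(x)+t on B(x,t). If t≤ϱ(x)/2, the round geodesic gives the upper bound. Otherwise, move both points straight away from Z until ϱ≥t/10. Then join them by a path of round length at most Ct in {ϱ≥t/C}, which is possible since Z has codimension at least 2. The resulting path has $\mathbf g_\Sigma$-length at most $C\sqrt t$.

Since $\Phi_x(At)\ge\sqrt A\,\Phi_x(t)$ for A≥1, (15) shows that every Σ-ball lies between two concentric round balls of comparable radii. It also shows that Σ is homeomorphic to $S^n$ and is Ahlfors n-regular.

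A Lipschitz function f on Σ belongs to $W^{1,1}(S^n)$, because it is bounded, its round gradient is $O(\varrho^{-1/2})$, and Z has codimension at least 2. On a round ball $B=B(x_0,t)$ it therefore satisfies
$$|f(x)-c_B|\le C\int_B|\nabla f|(z)\,|x-z|^{1-n}\,d\mathrm{vol}(z)$$
almost everywhere, where $c_B$ is its round average. For z∈B, summing over dyadic annuli and using (15) gives
$$\int_B|x-z|^{1-n}d\nu(x)\le C\sum_{j\ge0}\frac{2^{-j}t}{(\varrho(z)+2^{-j}t)^{n/2}}\le C\varrho(z)^{-(n-1)/2}\,\Phi_{x_0}(t).$$
Since $|\nabla f|_\Sigma=\varrho^{1/2}|\nabla f|$, Fubini's theorem yields
$$\int_B|f-c_B|\,d\nu\le C\,\Phi_{x_0}(t)\int_B|\nabla f|_\Sigma\,d\nu.$$
By (15), this gives the 1-Poincaré inequality on Σ.

**The cone.** By (14), X is [0,2]×Σ with {0}×Σ collapsed to a point o, and
$$d\big((r,x),(r',x')\big)\approx|r-r'|+\min(r,r')\,d_\Sigma(x,x'),\qquad d\mu\approx r^{Q-1}dr\,d\nu.$$
So X is a compact length space, hence geodesic, and is homeomorphic to a closed Q-ball.

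Consider a ball of radius h centred at $(r_0,x)$. If h is small compared with $r_0$, the ball is comparable to a product $I\times B_\Sigma(x,h/r_0)$, where |I|≈h and $r\approx r_0$ on I. Otherwise it is contained in {r≤Ch}, a product set of diameter O(h), and it contains a ball of the first kind with radius comparable to h. This proves Ahlfors Q-regularity.

On either kind of product set, integrate
$$|f(r,x)-f(r',x')|\le|f(r,x)-f(r',x)|+|f(r',x)-f(r',x')|$$
over pairs of points. Bound the first term by the one-dimensional Poincaré inequality for the increasing weight $r^{Q-1}$, and the second by the inequality on Σ. This proves the 1-Poincaré inequality on X for Lipschitz functions. That suffices in a complete doubling space [HKST, §8.4]. ∎

### 4.3. The minimizer

Define
$$\Omega=\{r<1\},\qquad \varphi=\min(r,1)\,y,\qquad u=y\ \text{ on }X\setminus\{o\},\qquad u(o)=0.$$

For ξ∈ℝ² consider the vector field $H_\xi=\xi\cdot\partial_y+(\vartheta\cdot\xi)\partial_\tau$ on M. Put $G=\sqrt s/r$. By (12), $H_\xi$ is orthogonal to ker du and has length |ξ|/G. Moreover $du(H_\xi)=\xi$. Hence the operator norm of du is G.

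It follows that φ is Lipschitz and that u is locally Lipschitz away from o. The function C/r is an upper gradient of u on X, since its integral over any nonconstant curve through o is infinite. As p<Q, we have $u\in N^{1,p}(X;\mathbb R^2)$, with $g_u=G$ almost everywhere.

Let $e_1,e_2$ be orthonormal eigenvectors of S/tr S, with eigenvalues $\lambda_1,\lambda_2>0$. Then $\lambda_1+\lambda_2=1$. For $v\in N^{1,p}(X;\mathbb R^2)$ define, almost everywhere on M,
$$J(v)=\sum_{j=1}^2\lambda_j\langle e_j,dv(H_{e_j})\rangle=\frac1{\operatorname{tr}S}\sum_{i,j}S_{ij}\big(\partial_{y_j}v^i+\vartheta_j\partial_\tau v^i\big).$$
Then
$$|J(v)|\le g_v/G,\qquad J(u)=1.\tag{16}$$

**Claim.** *If $\psi\in N^{1,p}(X;\mathbb R^2)$ vanishes almost everywhere outside Ω, then $\int G^pJ(\psi)\,d\mu=0$.*

By (13) and the definition of w,
$$G^p\,d\mu=e^{\gamma\tau}\operatorname{tr}S\;d\tau\,dy\,d\zeta.$$
If ψ has compact support in the interior of M, integration by parts and Lemma 5 give
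$$\int G^pJ(\psi)\,d\mu=-\int e^{\gamma\tau}\langle\operatorname{div}S+\gamma S\vartheta,\psi\rangle\,d\tau\,dy\,d\zeta=0.$$

In general $G^{p-1}g_\psi\in L^1$. By truncating the components and using dominated convergence, we may assume that ψ is bounded. Let χ be smooth, with χ=0 on [0,1] and χ=1 on [2,∞). Apply the compactly supported case to χ(s/ε)χ(r/ε)ψ. The terms in which a derivative falls on a cutoff are bounded by a constant times
$$\varepsilon^{-1}\int_{\{s\le2\varepsilon\}}s^\beta\,dy+\varepsilon^\gamma\int_Ds^{\beta-1/2}\,dy\le C(\varepsilon^\beta+\varepsilon^\gamma).$$
This tends to zero with ε, which proves the claim.

Now let v=φ outside Ω. Since u=φ there too, the claim applies to v−u. Together with (16) it gives
$$\int G^p=\int G^pJ(v)\le\int G^{p-1}g_v\le\|G\|_p^{p-1}\|g_v\|_p.$$
Thus u solves the Dirichlet problem.

If v is another solution, equality holds throughout. So $g_v=G$ and $\langle e_j,dv(H_{e_j})\rangle=1$ almost everywhere, for j=1,2. The covector $\langle e_j,dv(\cdot)\rangle$ then has norm at most G and takes the value G on the unit vector $GH_{e_j}$. This determines it, so dv=du. Since M is connected and v=u outside Ω, we get v=u.

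Finally, u=y does not depend on r. Its essential range on every neighbourhood of o is therefore $\bar D$. ∎

## 5. Proof of Theorem C

Fix $y_0\in Y$ and put $v=d(u,y_0)$. For k>0 let $\pi_k$ be the nearest-point projection onto $\bar B(y_0,k)$, which is 1-Lipschitz.

Let ρ>k. On $\{d(\cdot,y_0)\ge\rho\}$, the map $\pi_k$ is $\pi_\rho$ followed by geodesic contraction towards $y_0$ by the factor k/ρ. By convexity of the distance, $\pi_k$ is (k/ρ)-Lipschitz there. With $a=(1-k/v)_+$, it follows that
$$g_{\pi_k\circ u}\le(1-a)g_u,\qquad d(u,\pi_k\circ u)=av.$$

Let η be Lipschitz with compact support in Ω and 0≤η≤1. For 0<t<1, let $u_t(x)$ be the point at fraction $t\eta(x)^p$ along the geodesic from u(x) to $\pi_k(u(x))$. Convexity of the distance, applied along curves, gives
$$g_{u_t}\le(1-t\eta^pa)g_u+tp\,\eta^{p-1}av\,|D\eta|.$$
Use minimality and differentiate the resulting inequality at t=0:
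$$\int a\eta^pg_u^p\le p\int a\eta^{p-1}g_u^{p-1}v\,|D\eta|.$$
By Hölder's inequality, $\int a\eta^pg_u^p\le p^p\int av^p|D\eta|^p$.

For β>0 we have $\int_0^\infty(1-k/v)_+k^{\beta-1}dk=v^\beta/(\beta(\beta+1))$. Integrating in k and using $g_v\le g_u$ therefore gives
$$\int\eta^pv^\beta g_v^p\le p^p\int v^{p+\beta}|D\eta|^p.$$
Letting k→0 instead gives the same inequality for β=0.

These are the Caccioppoli inequalities required for Moser's iteration. With the Sobolev inequality [HKST, §9.1], the iteration gives
$$\operatorname*{ess\,sup}_{B}d(u,y_0)\le C\Big(\frac1{\mu(2B)}\int_{2B}d(u,y_0)^p\,d\mu\Big)^{1/p}\tag{17}$$
for all small balls B with 2B⋐Ω, where C does not depend on $y_0$. This proves local boundedness.

Outside a set E of p-capacity zero, every point x is an $L^p$-Lebesgue point of u [HKST, §9.2]. Taking $y_0=u(x)$ in (17) shows that $\operatorname{ess\,sup}_{B(x,r)}d(u,u(x))\to0$ as r→0. This essential supremum bounds d(u(x′),u(x)) at every Lebesgue point x′∈B(x,r). Hence $u|_{\Omega\setminus E}$ is continuous. ∎
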